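\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}^*}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cobordism and tautological classes of definite $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth family of simply-connected definite $4$-manifolds is cobordant over its base to a virtual $\CP^2$-bundle, whose tautological classes obey the same formulas as those of a genuine one. It follows that Baraglia's diagonalisation theorem for tautological classes holds with integer coefficients and arbitrary monodromy, once explicit $2$-torsion terms are included. We determine the integral tautological ring of $\CP^2$, which has torsion and is not finitely generated. Over the rationals we extend the diagonalisation theorem to fibres with any fundamental group, under a condition on the family that is no restriction when $b_1=0$ or $b_2=0$.
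\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological classes}

Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold with positive definite intersection form, and $n=b_2(X)$. By Donaldson's theorem \cite{don83,don87}, $H^2(X;\Z)/\text{torsion}$ has an orthonormal basis $\xi_1,\dots,\xi_n$, unique up to order and signs. A \emph{family} is a smooth, fibrewise oriented bundle $\pi:E\to B$ with fibre $X$ over a closed manifold. A characteristic class $c$ of oriented rank $4$ bundles gives the \emph{tautological class}
\[
\kappa_c(E)=\int_{E/B}c(T(E/B)).
\]
The rational classes generate the tautological ring $R^*(X)\subseteq H^*(BDiff(X);\Q)$. We let $R^*(X;\Z)$ be the ring generated by the $\kappa_c$ with
\[
c\in H^*(BSO(4);\Z)=\Z[W_3,p_1,e]/(2W_3),
\]
subject to the relations that hold in $H^*(B;\Z)$ for every family. Then $R^*(X;\Z)\otimes\Q=R^*(X)$.

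After partial results of Randal-Williams \cite{rw}, Baraglia \cite{bar} showed that $R^*(\CP^2)$ and $R^*(\CP^2\#\CP^2)$ are polynomial rings on two generators. He deduced this from a diagonalisation theorem \cite[Theorems 1.3 and 1.6]{bar}. It says that if $X$ is simply-connected then, rationally and on a finite cover of $B$, the class $\kappa_{p_1^ae^{2b}}(E)$ is a sum of $n$ terms, each given by the formula for a linear $\CP^2$-bundle. Odd powers of $e$ require a correction term. In \cite[\S1.3]{bar} he suggested that the reason should be a cobordism made of instantons, but noted that the reducible solutions may be obstructed in a family, and gave a proof by Seiberg--Witten theory instead.

A rational statement carries no information about torsion, for example about the families defined by finite group actions. For cyclic groups, the comparison with linear actions on $\CP^2$ was made by Hambleton--Lee \cite{hl} and Hambleton--Tanase \cite{ht} using equivariant instanton moduli spaces, and recently by Baraglia \cite{bar26} using Seiberg--Witten theory. Here we construct the cobordism for an arbitrary family and work out its consequences over $\Z$.

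\subsection{Main results}

Define a graded ring
\[
\K=\Z[u,\Delta,\tau,\omega]/(2\tau,\;2\omega,\;\omega^2+\tau\Delta),\qquad |u|=4,\ |\Delta|=12,\ |\tau|=2,\ |\omega|=7 .
\]

\begin{theorem}\label{thm:cp2}
The ring $R^*(\CP^2;\Z)$ is isomorphic to the subring $\Z+3\K+u\K$ of $\K$, in such a way that
\[
\kappa_{e^2}=u,\qquad \kappa_{e^4}=u^3-3\Delta,\qquad \kappa_{W_3^2}=\tau,\qquad \kappa_{W_3e^2}=\omega .
\]
In particular it is not finitely generated, and its torsion is non-zero and killed by $2$.
\end{theorem}

Write $\psi_c\in\K$ for the element corresponding to $\kappa_c$. For $c=p_1^ae^b$ we write $\psi_{a,b}$. These elements are determined by $\psi_{0,0}=0$, $\psi_{0,1}=3$, $\psi_{0,2}=u$ and
\begin{equation}\label{eq:rec}
\psi_{a+1,b}=\psi_{a,b+1}+(u+\tau^2)\psi_{a,b},\qquad \psi_{a,b+3}=u\psi_{a,b+2}-\Delta\psi_{a,b}.
\end{equation}
Setting $\tau=0$, $u=3x$ and $\Delta=4x^3-27y^2$ gives the polynomials $\phi_{a,b}(x,y)$ of \cite{bar}.

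Given a family, let $q:\tB\to B$ be the $n$-sheeted covering whose fibre is the set of pairs $\pm\xi_i$, and let $q_!$ be its transfer.

\begin{theorem}\label{thm:integral}
Let $X$ be simply-connected with $n\ge1$, and let $E\to B$ be any family. There is a ring homomorphism $\sigma:\K\to H^*(\tB;\Z)$ such that
\[
\kappa_c(E)=q_!\,\sigma(\psi_c)\in H^*(B;\Z)\qquad\text{for all } c\in H^*(BSO;\Z).
\]
\end{theorem}

This applies to $c=p_1^ae^{2b}$, because $e^2=p_2$. Hence each linear relation of \cite[Theorem 1.7]{bar}, written with integer coefficients, holds integrally after multiplication by $2$.

The geometric statement behind these theorems uses \emph{virtual $\CP^2$-bundles}. Take complex vector bundles $F^1,F^2$ of ranks $m+3$ and $m$, defined up to a common twisting by scalars and complex conjugation. The associated virtual $\CP^2$-bundle is the zero set $P$ of a transverse section of $\Hom(\OO(-1),F^2)$ over $\PP(F^1)$. For $m=0$ it is a linear $\CP^2$-bundle. We do not claim that $m$ can be taken to be zero.

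\begin{theorem}\label{thm:cob}
Let $X$ be simply-connected with $n\ge1$. For every family $E\to B$ there are a virtual $\CP^2$-bundle $P\to\tB$ and a compact manifold $M\to B$, oriented relative to $B$, with $\partial M=E\sqcup(-P)$.
\end{theorem}

When the monodromy is trivial we can also treat odd powers of $e$, and work in any \emph{oriented cohomology theory} $\hh^*$. By this we mean a commutative multiplicative theory with a multiplicative transformation $MSO^*\to\hh^*$. Integral cohomology and oriented cobordism are examples.

\begin{theorem}\label{thm:framed}
Let $X$ be simply-connected with $n\geq2$, and suppose the monodromy of $E\to B$ on $H^2(X;\Z)$ is trivial. Then $P=P_1\sqcup\dots\sqcup P_n$, where $P_j$ is defined by a class $V_j=F_j^1-F_j^2\in K^0(B)$ of rank $3$, and in every oriented theory
\[
c_k(V_j)=0\in\hh^{2k}(B)\qquad\text{for }k>3 .
\]
Let $A_j=\hh^*(B)[t]/(f_j)$ be the cubic algebra that the projective bundle formula assigns to $V_j$, with its integration map $\int_j$. For $c\in\hh^*(BSO)$ let $c^{(j)}(t)=c(V_j\otimes\OO(1))\in A_j$. There are roots $D_{ij}\in\hh^2(B)$ of $f_j$, for $i\ne j$, such that for every $c$ and every $i$
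\[
\kappa_c(E)=\sum_j\int_jc^{(j)},\qquad
\kappa_{ec}(E)=\sum_j\tr_{A_j}(c^{(j)})-2\sum_{j\ne i}c^{(j)}(D_{ij}).
\]
\end{theorem}

One consequence is that, for families with trivial monodromy, all rational tautological relations of $\CP^2\#\CP^2$ hold integrally (Corollary \ref{cor:n2}).

Our last result concerns the fundamental group. Its proof does not use instantons.

\begin{theorem}\label{thm:pi1}
Let $X$ have arbitrary fundamental group and $n\ge0$. Let $E\to B$ be a family over a connected base such that $H^2(E;\Q)\to H^2(X;\Q)$ is surjective. Choose lifts $x_i$ of $\xi_i$ with $\int_{E/B}x_i^3=0$, and put $\beta_i=\int_{E/B}x_i^4$ and $\gamma_i=\int_{E/B}x_i^5$. Then
\[
\kappa_{p_1^ae^{2b}}(E)=\sum_{i=1}^n\phi_{a,2b}(\beta_i,\gamma_i)\in H^*(B;\Q)\qquad\text{for all }a,b\ge0 .
\]
If $b_1(X)=0$ or $b_2(X)=0$, every family satisfies the hypothesis on a finite cover of $B$.
\end{theorem}

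Thus the linear relations of \cite{bar} hold for all definite $4$-manifolds with $b_1=0$. All rational $\kappa_{p_1^ae^{2b}}$ vanish for every closed oriented $4$-manifold with $b_2=0$, such as $\#^g(S^1\times S^3)$. When $b_1$ and $b_2$ are both positive the hypothesis can fail (Remark \ref{rem:fail}), and we have not been able to remove it.

\subsection{Idea behind main results}

We make no attempt to remove the obstructions at the reducible instantons. We replace the equation near the reducibles by a linear one, which is regular in the parametrised sense away from the reducibles themselves. Their link is then a virtual $\CP^2$-bundle. In itself this says little, since a virtual bundle $V$ of rank $3$ can have arbitrary Chern classes. However, Donaldson's $\mu$-classes extend over the cobordism. They identify the Segre classes of $V$ with integrals over $E$, and Poincar\'e duality on the fibres of $E$ then forces $c_k(V)=0$ for $k>3$.

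For Theorem \ref{thm:pi1} we follow \cite{bar} in using the Bauer--Furuta constraints on Dirac indices of rank $0$ and $1$, now applied over the bundle of Jacobian tori. In place of a computation of the cohomology ring of $E$ we use an induction on degree, which reduces the theorem to a short list of monomials.

\subsection{Outline of paper}

Linear and virtual $\CP^2$-bundles are treated in \S\ref{sec:linear}, and the cobordism is built in \S\ref{sec:don}. Theorems \ref{thm:cp2} and \ref{thm:integral} are proved in \S\ref{sec:taut}, Theorem \ref{thm:framed} in \S\ref{sec:framed} and Theorem \ref{thm:pi1} in \S\ref{sec:pi1}. We assume without loss of generality that $B$ is connected, and we omit pullback maps from the notation.

\section{Linear and virtual $\CP^2$-bundles}\label{sec:linear}

Let $Y$ be a space with a double cover, and let $\tZ$ be the associated sign local system. Write $H^\pm(Y)$ for the ring $H^*(Y;\Z)\oplus H^*(Y;\tZ)$. It is an algebra over
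\[
\Lambda=H^\pm(B\Z_2)=\Z[w]/(2w),\qquad w\in H^1(B\Z_2;\tZ).
\]
A \emph{Real bundle} on $Y$ is a bundle with structure group $U(r)\rtimes\Z_2$ inducing the given double cover, where $\Z_2$ acts by conjugation. Real bundles have Chern classes $c_k\in H^{2k}(Y;\tZ^{\otimes k})$, satisfying the usual sum, tensor product and projective bundle formulas \cite{kahn}. By Leray--Hirsch, $H^\pm(B(U(r)\rtimes\Z_2))=\Lambda[c_1,\dots,c_r]$.

Let $S$ be the universal Real bundle of rank $3$ and put $f(t)=t^3+c_1t^2+c_2t+c_3$. In $\Lambda[c_1,c_2,c_3]$ set
\begin{equation}\label{eq:gens}
u=c_1^2-3c_2,\quad \Delta=\operatorname{disc}(f),\quad \tau=w^2,\quad \omega=wv,\quad\text{where } v=c_3+c_1c_2 .
\end{equation}
Modulo $2$, the elements $u,v$ are algebraically independent and $\Delta\equiv v^2$. Hence (\ref{eq:gens}) identifies $\K$ with a subring of $\Lambda[c_1,c_2,c_3]$. From now on we \emph{define} $\psi_c=\kappa_c(\PP(S))$.

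\begin{proposition}\label{prop:linear}
Let $h=c_1(\OO(1))$. The vertical tangent bundle of $\PP(S)$ satisfies
\begin{equation}\label{eq:univ}
e=f'(h),\qquad p_1=e+u+\tau^2,\qquad e^3=ue^2-\Delta .
\end{equation}
The elements $\psi_c$ satisfy (\ref{eq:rec}), take the four values listed in Theorem \ref{thm:cp2}, and generate the ring $\Z+3\K+u\K$. This ring is not finitely generated.
\end{proposition}

\begin{proof}
The vertical tangent bundle $T$ is Real, with $c_1(T)=3h+c_1$ and $c_2(T)=f'(h)$. The plane bundle underlying a Real line bundle with first Chern class $\ell$ has total Stiefel--Whitney class $1+w+\ell$, and its complexification has total Chern class $1+w^2-\ell^2$. By the splitting principle
\[
p_1(T)=c_1(T)^2-2c_2(T)+w^4,\qquad W_3(T)=wc_1(T).
\]
(The second identity is between elements of $w\Lambda[c_1,c_2]$, so it can be checked mod $2$.) Since $c_1(T)^2-3c_2(T)=u$, we get the formula for $p_1$. The values of $f'$ at the three roots of $f$ have elementary symmetric functions $u,0,-\Delta$. This gives the cubic equation for $e$, and $\int e^2=u$. Now (\ref{eq:rec}) follows, and $\psi_{0,4}=u^3-3\Delta$.

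Modulo $2$, the class $z=c_1(T)$ satisfies $z^3=uz+v$, $e=z^2+u$ and $\int z^2=1$. Thus $\psi_{W_3^2}=\tau$ and $\psi_{W_3e^2}=\omega$. For $k\ge1$, the element $\psi_{W_3^kp_1^ae^b}$ is $w^k$ times a polynomial in $u,\tau^2,v$ in which all exponents of $v$ have the parity of $k$. So it is a torsion element of $\K$, and therefore lies in $3\K$. Together with (\ref{eq:rec}), this shows that every $\psi_c$ lies in $3\K+u\K$.

Conversely, induction with (\ref{eq:rec}) gives, modulo $u^2$,
\[
\psi_{0,3k}\equiv0,\qquad \psi_{0,3k+1}\equiv3(-\Delta)^k,\qquad \psi_{0,3k+2}\equiv(3k+1)u(-\Delta)^k .
\]
The omitted terms are multiples of $u^l\Delta^j$ with $l\geq 2$ and $j<k$. By induction on $k$, the ring generated by the $\psi_c$ contains $3\Delta^k$ and $(3k+1)u\Delta^k$, hence $u\Delta^k$. It also contains $u,\tau,\omega$, so it is all of $\Z+3\K+u\K$. Finally, this ring surjects onto $\Z+3\Z[\Delta]$, in which every $3\Delta^k$ with $k\ge1$ is indecomposable.
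\end{proof}

Now let $Y$ be a closed manifold and let $m$ be even. A \emph{twisted pair} $(F^1,F^2)$ on $Y$ is a principal bundle with group
\[
\big((U(m+3)\times U(m))/U(1)\big)\rtimes\Z_2,
\]
where $U(1)$ is the diagonal group of scalars. It determines a $\CP^{m+2}$-bundle $\rho:\PP=\PP(F^1)\to Y$ and an oriented real bundle $N=\Hom(\OO(-1),F^2)$ on $\PP$. If $P$ is the zero set of a transverse section of $N$, then its stable tangent bundle relative to $Y$ is the restriction of $T_P=T(\PP/Y)-N$. For a class $\alpha$ on $\PP$ we have
\[
\int_{P/Y}\alpha=\int_{\PP/Y}e(N)\alpha .
\]
The right side does not depend on the section and commutes with base change.

A \emph{lift} of the pair is a lift of its structure group to $(U(m+3)\times U(m))\rtimes\Z_2$. A lift makes $F^1,F^2$ into Real bundles, and we then put $V=F^1-F^2$ and $h=c_1(\OO(1))$. With $s(V)=c(V)^{-1}$ we have
\begin{equation}\label{eq:segre}
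\int_{P/Y}h^k=s_{k-2}(V).
\end{equation}
The pullback of the pair along $\rho$ has a canonical lift, given by $\Hom(\OO(-1),F^i)$.

\begin{lemma}\label{lem:transport}
Suppose the pair has a lift with $c_k(V)=0$ for $k>3$, and specialise $c_k\mapsto c_k(V)$. Then $e(N)f(h)=0$. For $c\in H^*(BSO;\Z)$, the class $c(T_P)$ is congruent modulo $f(h)$ to the specialisation of the class $c(T)$ on $\PP(S)$. In particular $\int_{P/Y}c(T_P)$ is the specialisation of $\psi_c$.
\end{lemma}

\begin{proof}
Since $c(F^1)=c(F^2)c(V)$, the equation $e(N)f(h)=0$ is the projective bundle relation. Let $1$ denote the trivial Real line bundle, and write $V=F-r$ for a Real bundle $F$ of rank $r+3$. Then $T_P=(F-r)\otimes\OO(1)-1$. So $c(T_P)$ is a universal polynomial in $w$, $h$ and the classes $c_k(F)=c_k(V)$. Setting $c_k=0$ for $k>3$ gives the polynomial for $F=S\oplus r$.
\end{proof}

The next proposition removes the need for a lift over $Y$ itself.

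\begin{proposition}\label{prop:sigma}
Suppose the canonical lift over $\PP$ has $c_k(V)=0$ for $k>3$. Then there is a ring homomorphism $\sigma:\K\to H^*(Y;\Z)$ with
\[
\int_{P/Y}c(T_P)=\sigma(\psi_c)\qquad\text{for all }c\in H^*(BSO;\Z).
\]
After any base change admitting a lift as in Lemma \ref{lem:transport}, $\sigma$ becomes the specialisation of that lemma.
\end{proposition}

\begin{proof}
Define classes on $Y$ by integrating characteristic classes of $T_P$:
\[
u=\int_{P/Y}p_2,\quad \tau=\int_{P/Y}W_3^2,\quad \omega=\int_{P/Y}W_3p_2,\quad
\Delta=u^3-\int_{P/Y}p_2^2+\operatorname{trf}c_6(V\otimes V^*).
\]
Here $\operatorname{trf}$ is the transfer from the double cover of $Y$, on which $V\otimes V^*$ is an untwisted $K$-theory class. Given a lift as in Lemma \ref{lem:transport}, the first three classes become those of (\ref{eq:gens}). So does the fourth, because then $c_6(V\otimes V^*)=-\operatorname{disc}(f)$ and $\Delta=3\operatorname{disc}(f)-2\operatorname{disc}(f)$.

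Since $\int_{P/Y}p_1=3$, the kernel of $\rho^*$ is killed by $3$. Hence an identity between classes killed by $2$ can be checked after applying $\rho^*$. This proves $\omega^2=\tau\Delta$, so $\sigma$ is well defined. It also proves the formula when $2c=0$.

It remains to treat polynomials in the Pontryagin classes. Put $\epsilon=p_1(T_P)-u-\tau^2\in H^4(\PP;\Z)$. By Lemma \ref{lem:transport} and (\ref{eq:univ}), the classes
\[
e(N)(p_2-\epsilon^2),\qquad e(N)(\epsilon^3-u\epsilon^2+\Delta),\qquad e(N)p_k\quad(k>2)
\]
vanish on $\PP\times_Y\PP$. Restricting to the diagonal, they vanish on $\PP$. Therefore the integrals $\int_{P/Y}p_1^a\epsilon^b$ satisfy the recursion (\ref{eq:rec}) and its initial conditions, and so they equal $\sigma(\psi_{a,b})$.
\end{proof}

\section{Families Donaldson theory}\label{sec:don}

In \S\S\ref{sec:don}--\ref{sec:framed}, $X$ is simply-connected and $n\geq 1$. Let $\BB_X$ be the space of gauge equivalence classes of irreducible connections on the $SU(2)$-bundle over $X$ with $c_2=-1$. We use the following facts about the self-duality equation $F_A^-=0$, from \cite{don83}, \cite{fu} and \cite[Chapters 4 and 5]{dk}.

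\begin{itemize}
\item[(D1)] The space $\BB_X$ is connected and simply-connected. The equation is a Fredholm section of index $5$ over it.
\item[(D2)] For any metric, the reducible solutions correspond to the pairs $\pm\xi_i$. At such a solution $A$, the adjoint bundle is $\mathbb{R}\oplus K$ with $K$ a plane bundle. A neighbourhood of $[A]$ among all connections modulo gauge is the quotient of a ball in $\ker d_A^*$ by the rotations of $K$. The operator $D=d_A^-$ from $\mathcal H^1=\ker d_A^*\subseteq\Omega^1(K)$ to $\mathcal H^2=\Omega^-(K)$ has complex index $3$.
\item[(D3)] (Collar theorem.) Concentrated solutions have a centre $z\in X$ and a scale $\lambda>0$, depending smoothly on the connection and the metric. For small $\lambda_0$, the solutions with $\lambda<\lambda_0$ are regular, $(z,\lambda)$ maps them diffeomorphically onto $X\times(0,\lambda_0)$, and the remaining solutions form a compact set.
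\item[(D4)] There is a homomorphism $\mu:H^2(X;\Z)\to H^2(\BB_X;\Z)$, natural for diffeomorphisms. The class $\mu(\xi_i)$ restricts to $\xi_i$ on the collar. It restricts to a generator on the link $\PP(\mathcal H^1)\simeq\CP^\infty$ of $\pm\xi_i$, and to zero on the other links.
\end{itemize}

The collar theorem is stated for one metric in \cite[Theorem 11]{don83} and \cite[Chapters 8 and 9]{fu}. We use it for a compact family of metrics, with a single $\lambda_0$ and with compactness in the parametrised moduli space. The same proof gives this. Uhlenbeck's compactness theorem allows a convergent sequence of metrics. The other estimates involve the metric only through bounds on the volume, the injectivity radius, the curvature and its derivatives, and the first non-zero eigenvalues of the Hodge Laplacians, and these bounds are uniform in a compact family.

A choice of $\xi$ in the pair $\pm\xi$ determines a complex structure on $K$, namely the one for which $\mu(\xi)$ is the hyperplane class of the link.

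Choose a fibrewise metric on $E$, and let $\BB\to B$ be the bundle with fibre $\BB_X$. Sobolev completions are formed in local trivialisations of $E$. The solutions of all equations below are smooth by elliptic regularity, so the smooth structures on the finite-dimensional solution spaces do not depend on these trivialisations.

\begin{proof}[Proof of Theorem \ref{thm:cob}]
\emph{Step 1: the twisted pair.} The reducible solutions in the family are parametrised by $\tB$. The bundle $K$ with its connection is determined by a point of $\tB$ up to constant rotations. So $\mathcal H^1,\mathcal H^2$ form bundles over $\tB$ twisted by scalars and conjugation. On the double cover $\widehat B\to\tB$ where a sign of $\xi$ is chosen, the twisting is a class in $H^3(\widehat B;\Z)$. This class vanishes on $\widehat B\times_BE$, because there the fibre of $K$ at the marked point is a twisted line bundle. Hence it is killed by $\chi(X)=n+2$.

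By Serre's theorem \cite{gro}, a torsion class is the twisting of a non-zero twisted bundle of finite rank. Sum such a bundle over the two sheets of $\widehat B\to\tB$, take sufficiently many copies, and map the result generically into the smooth forms in $\mathcal H^2$. We obtain a twisted subbundle $F^2\subseteq\mathcal H^2$ of even rank which surjects onto the cokernel of $D$ at every point. Put $F^1=D^{-1}(F^2)$. By (D2), $(F^1,F^2)$ is a twisted pair on $\tB$.

The bundle $\Hom(F^1,F^2)$ is an ordinary real vector bundle, and it surjects onto $N$. So a generic section $\varphi$ of it induces a transverse section of $N$. Let $P\subseteq\PP$ be the zero set.

\emph{Step 2: the reducibles.} Write an element of the slice at a reducible solution as $a=(a_0,a_1)$, with $a_0$ a coclosed real $1$-form and $a_1\in\mathcal H^1$. Then
\[
F^-_{A+a}=(d^-a_0,Da_1)+(a\wedge a)^-.
\]
Let $\Pi$ be the $L^2$-projection onto $F^1$ and put $D'=D+(\varphi-D)\Pi$. Let $\chi$ be a cut-off function of a Sobolev norm of $a$, supported in the ball of (D2) and equal to $1$ near $0$. We replace the equation by
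\[
\Psi(a)=(1-\chi)F^-_{A+a}+\chi\cdot(d^-a_0,D'a_1)=0 .
\]
This is an equivariant change of lower order. So $\Psi$ is Fredholm with the same determinant line, and by elliptic estimates its zero set in the closed ball is compact.

Since $b_1(X)=b^-(X)=0$, the operator $d^-$ is an isomorphism from coclosed $1$-forms to $\Omega^-$. In particular there are no new reducible solutions. If $D'a_1=0$ then $Da_1\in F^2$, so $a_1\in F^1$ and $\varphi a_1=0$. Thus near the reducibles the parametrised zero set of $\Psi$ is the fibrewise cone on $P\to\tB$. It is regular away from the vertices, since $D'$ is surjective modulo $F^2$ and $\varphi$ is transverse. We regard $\PP$ as a subspace of $\BB$ by taking $\|a_1\|=\varepsilon$ for a small $\varepsilon$.

\emph{Step 3: the interior.} Remove the regions $\|a\|<\varepsilon$ and $\lambda<\lambda_0/2$. What remains of the parametrised zero set is a compact set $Z\subseteq\BB$. By Step 2 and (D3), it is a regular manifold with boundary near the two cuts, and these are $P$ and $E$.

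We now make the usual finite-dimensional perturbation (compare \cite{konno}). The non-regular points of $Z$ form a compact set disjoint from the cuts. Using local slices and bump functions, choose sections $\nu_1,\dots,\nu_r$ which vanish near the cuts and span the cokernel of the parametrised linearisation at each point of $Z$. The solutions $(A,\theta)$ of $\Psi(A)+\sum\theta_k\nu_k(A)=0$ near $Z\times\{0\}$ form a finite-dimensional manifold with boundary. Fix a compact neighbourhood of $Z\times\{0\}$ in it. For a small regular value of $\theta$, the level set misses the frontier of this neighbourhood. It is therefore a compact manifold $M\subseteq\BB$ with $\partial M=E\sqcup P$.

\emph{Step 4: orientations.} The determinant of $TM-TB$ is the restriction of the determinant line of the linearised equation, which is a real line bundle on $\BB$. By (D1) this line bundle is pulled back from $B$. It is trivial on $E$, and $E\to B$ has connected fibres, so it is trivial. Orient it so that $E$ receives its given orientation.

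Along the whole of $\PP$, the determinant line is that of $T_P\oplus\mathbb{R}$. So the boundary orientation of $P$ differs from its natural orientation by a sign which is locally constant on $\tB$. Apply Stokes' theorem to $p_1(TM-TB)$. The end $E$ contributes $3n\in H^0(B;\Z)$, and each of the $n$ sheets of $P$ contributes $\pm3$. Hence every sheet contributes $-3$.
\end{proof}

It follows that for a stable characteristic class $c$ and any class $\alpha$ on $\BB$,
\begin{equation}\label{eq:stokes}
\int_{E/B}c(T(E/B))\,\alpha=q_!\int_{P/\tB}c(T_P)\,\alpha .
\end{equation}
This holds with local coefficients from $B$, and in any oriented theory. It continues to hold after any base change, because the pullback of $(F^1,F^2)$ is a valid choice in Step 1 for the pulled back family.

\section{Integral tautological classes}\label{sec:taut}

\begin{proposition}\label{prop:rank3}
Suppose that $\tB\to B$ has a section $\pm\xi$, that the twisted pair has a lift over this section, and that $\BB\to B$ has a section. Let $V$ be the resulting virtual Real bundle on $B$. Then $c_k(V)=0$ for $k>3$. If $n=1$, then moreover $p_1=e+u+\tau^2$ in $H^4(E;\Z)$, with $u,\tau$ given by (\ref{eq:gens}).
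\end{proposition}

\begin{proof}
Write $\tB=B\sqcup B'$, let $P_\xi\subseteq\PP_\xi$ be the parts of $P\subseteq\PP$ over the section, and let $\tZ$ be the local system spanned by $\xi$. Since $H^1(\BB_X;\Z)=0$ and $\BB\to B$ has a section, the Leray--Serre spectral sequence shows that $\mu(\xi)$ extends to a class $\mu\in H^2(\BB;\tZ)$. By (D4), after adding a class from $B$ we have $\mu|_{\PP_\xi}=h$. On the rest of $\PP$, the class $\mu$ is pulled back from $B'$. Put $x=\mu|_E$.

After base change to $B'$ there is a second distinguished pair $\pm\xi'$. In the same way it gives a local system $\tZ'$ and classes $\mu'$ and $x'$. The map
\begin{equation}\label{eq:dual}
\alpha\longmapsto\Big(\int_{E/B}\alpha,\ \int_{E/B}\alpha x,\ \int_{E/B}\alpha x^2,\ \int_{(B'\times_BE)/B'}\alpha x'\Big)
\end{equation}
is an isomorphism from $H^\pm(E)$ to $H^\pm(B)^3\oplus H^\pm(B';\tZ')$. Indeed, over a contractible open subset of $B$ this is Poincar\'e duality for $X$, and the general case follows by Mayer--Vietoris.

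Let $f(t)=t^3+c_1(V)t^2+c_2(V)t+c_3(V)$. Classes pulled back from $B'$ integrate to zero over $P$. So (\ref{eq:stokes}) and (\ref{eq:segre}) give, for $k\geq0$,
\begin{equation}\label{eq:cubic}
\int_{E/B}f(x)x^k=\int_{P_\xi/B}f(h)h^k=s_{k+1}+c_1s_k+c_2s_{k-1}+c_3s_{k-2}.
\end{equation}
The right side is zero for $k=0,1,2$, because $c(V)s(V)=1$.

Next apply (\ref{eq:stokes}) over $B'$ to $f(\mu)\mu'$. On the sheet of $\pm\xi$, the class $\mu'$ comes from the base and $f(h)$ has integral zero. On every other sheet, $f(\mu)$ comes from the base and $\mu'$ has integral zero for degree reasons. Hence $\int f(x)x'=0$. By (\ref{eq:dual}) we conclude that $f(x)=0$. Thus (\ref{eq:cubic}) vanishes for all $k$. This says that $(1+c_1+c_2+c_3)s(V)=1$, which is the first claim.

If $n=1$, we now have $H^\pm(E)=H^\pm(B)[x]/(f(x))$, with the same integration map as for a projective bundle. The class of the diagonal in $E\times_BE$ is therefore $(f(x_1)-f(x_2))/(x_1-x_2)$, where $x_1,x_2$ are the two pullbacks of $x$. Restricting to the diagonal gives $e=f'(x)$. By (\ref{eq:stokes}), Lemma \ref{lem:transport} and (\ref{eq:univ}), the classes $p_1$ and $f'(x)+u+\tau^2$ have the same integrals against $1,x,x^2$. So they are equal.
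\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Pull the family back along $\PP\to B$. Then $\tB$ has a tautological section, over which we have the canonical lift. The bundle $\BB$ also has a section, since $\PP\subseteq\BB$. By Proposition \ref{prop:rank3}, the hypothesis of Proposition \ref{prop:sigma} holds with $Y=\tB$. Now use (\ref{eq:stokes}) with $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp2}]
Let $E\to B$ be any family with $n=1$, so that $\tB=B$. After base change along $E\to B$, the bundle $\BB$ has a section, since $E\subseteq\BB$. The twisted pair has the lift $\Hom(K_z,F^i)$, where $z$ is the marked point. So Propositions \ref{prop:rank3} and \ref{prop:sigma} give $e=p_1-\sigma(u+\tau^2)$ on $E\times_BE$. Restricting to the diagonal, the same holds on $E$.

By Theorem \ref{thm:integral}, $\kappa_c(E)=\sigma(\psi_c)$ whenever $c$ is a polynomial in $W_3$ and $p_1$. Eliminating $e$ by the relation just proved and by (\ref{eq:univ}), we get this equality for all $c\in H^*(BSO(4);\Z)$. Hence every relation among the $\psi_c$ holds among the $\kappa_c(E)$. The converse follows by pulling $\PP(S)$ back to closed manifolds which retract onto the skeleta of $B(U(3)\rtimes\Z_2)$. Proposition \ref{prop:linear} completes the proof.
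\end{proof}

\section{Families with trivial monodromy}\label{sec:framed}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
The classes $\xi_i$ extend integrally over $E$. To see this, let $g_i=d_3\xi_i\in H^3(B;\Z)$. For $j\neq i$ we have $\xi_i\xi_j=0$, so $g_i\xi_j+g_j\xi_i=0$ in $H^3(B;\Z)\otimes H^2(X;\Z)$. Hence $g_i=0$.

By naturality of $d_3$ for $E\subseteq\BB$, the class $\mu(\xi_i)$ extends to the first Chern class of a line bundle $\mathcal L_i$ on $\BB$. In particular the hyperplane class extends over $\PP_i$, so the twisted pair has a lift $(F_i^1,F_i^2)$. Twisting $\mathcal L_i$ by a line bundle from $B$, we may assume that $\mathcal L_i|_{\PP_i}=\OO(1)$. For $j\ne i$, the bundle $\mathcal L_j|_{\PP_i}$ comes from $B$.

Put $R=\hh^*(B)$ and $A=\hh^*(E)$. Let $x_j\in A$, $t\in\hh^2(\PP_j)$ and $D_{ij}\in R$ be the first Chern classes of $\mathcal L_j$ on $E$, $\PP_j$ and $\PP_i$ respectively. By Leray--Hirsch, $A$ is free of rank $n+2$ over $R$. The kernel of $R\to\hh^*(pt)$ is nilpotent, so a matrix over $R$ is invertible if it is invertible over a point. Hence the integration pairing on $A$ is perfect, and the matrix $(\int_{P_j/B}t^{a+b})_{0\le a,b\le2}$ is invertible.

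It follows that there is a unique monic cubic $f_j$ with $\int_{P_j/B}f_j(t)t^k=0$ for $k=0,1,2$. Let $A_j=R[t]/(f_j)$, and let $\int_j:A_j\to R$ agree with $\int_{P_j/B}$ on polynomials of degree at most $5$. We will see that these are the objects in the statement. Put
\[
\mathcal A=A\times\prod_jA_j,\qquad \Phi=\int_{E/B}-\sum_j\int_j\ :\ \mathcal A\to R .
\]
Then $\mathcal A$ is free of rank $4n+2$, and $\Phi$ defines a perfect pairing on it. Let $\tilde x_j\in\mathcal A$ have components $x_j$ in $A$, $t$ in $A_j$ and $D_{ij}$ in $A_i$. Let $\mathcal W$ be the span of $1$ and all $\tilde x_j,\tilde x_j^2$.

Fix $i$. The images of these $2n+1$ elements in $\prod_jA_j$, together with the idempotents $1_j$ for $j\ne i$, form a basis. So $\mathcal W$ is a free summand of $\mathcal A$ of half its rank. It is isotropic by (\ref{eq:stokes}), and therefore
\[
\mathcal W^\perp=\mathcal W .
\]
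By (\ref{eq:stokes}) again, $f_j(\tilde x_j)$ is orthogonal to $\mathcal W$, so it lies in $\mathcal W$. Its components in all the $A_k$ are constants, and its component in $A_j$ is zero. Hence it is zero, that is, $f_j(x_j)=0$ and $f_j(D_{kj})=0$ for $k\neq j$. Now (\ref{eq:stokes}) gives $\int_{P_j/B}f_j(t)t^k=0$ for all $k$. By duality on $\PP_j$, this means $e(N)f_j(t)=0$.

For a bundle $F$ of rank $r$, let $f_F(t)=\sum_k(-1)^kc_k(F^*)t^{r-k}$ be its projective bundle relation. The class $e(N)$ is a unit times $f_{F_j^2}(t)$. Comparing monic polynomials of equal degree, we get $f_{F_j^1}=f_{F_j^2}f_j$. So the Chern classes of $V_j^*$, and hence those of $V_j$, vanish beyond the third, and $f_j$ is the projective bundle relation of $V_j$. Moreover $\int_{P_j/B}$ factors through the quotient $A_j$ of $\hh^*(\PP_j)$. The formula for $\kappa_c(E)$ is now (\ref{eq:stokes}).

For the second formula, let $\tilde c\in\mathcal A$ have components $c(T(E/B))$ and $c^{(j)}$. By (\ref{eq:stokes}), $\tilde c\,\mathcal W\subseteq\mathcal W^\perp=\mathcal W$. Multiplication by $\tilde c$ is self-adjoint and $\mathcal A/\mathcal W$ is dual to $\mathcal W$, so its traces satisfy
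\[
\tr_A+\sum_j\tr_{A_j}=2\tr_{\mathcal W}.
\]
The quotient $(\prod_jA_j)/\mathcal W$ has basis $1_j$, $j\ne i$. Write $c^{(j)}(t)=c^{(j)}(D_{ij})+g(t)$ with $\deg g\le2$. Since $g(\tilde x_j)\in\mathcal W$ and $g(D_{ij})=0$, in the quotient we have
\[
\tilde c\,1_j=c^{(j)}(D_{ij})1_j-\sum_{k\ne i,j}g(D_{kj})1_k .
\]
Thus $\sum_j\tr_{A_j}=\tr_{\mathcal W}+\sum_{j\ne i}c^{(j)}(D_{ij})$. Finally, $e$ is the restriction of the diagonal class, so $\kappa_{ec}(E)=\tr_A$, as in \cite[Lemma 2.3]{rw}. Eliminating $\tr_{\mathcal W}$ gives the result.
\end{proof}

\begin{corollary}\label{cor:n2}
An integer polynomial in the $\kappa_{p_1^ae^b}$ which is zero in $R^*(\CP^2\#\CP^2)$ vanishes in $H^*(B;\Z)$ for every family with fibre $\CP^2\#\CP^2$ and trivial monodromy on $H^2$.
\end{corollary}

\begin{proof}
Change the lifts so that $D_{12}=D_{21}=0$. Then $f_j=t^3+a_jt^2+b_jt$. Also $x_1x_2=0$, because $\tilde x_1\tilde x_2\in\mathcal W$ has zero components in $A_1$ and $A_2$. The class $(x_1^2+a_1x_1)-(x_2^2+a_2x_2)$ is orthogonal to $1,x_1,x_2$, so it comes from $B$. Multiplying it by $x_1$ and by $x_2$ shows that it equals both $-b_1$ and $b_2$.

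The two components of an element of $\mathcal W$ agree at $t=0$. For $c=p_1$ this gives $a_1^2-2b_1=a_2^2-2b_2$. So the formulas of Theorem \ref{thm:framed} can be evaluated in $\Z[a_1,a_2,b_1]/(a_1^2-a_2^2-4b_1)$, which is a subring of $\Q[a_1,a_2]$. The classes $a_1,a_2$ are, up to signs and order, three times the classes $D_1,D_2$ of \cite[\S7]{bar}, and these are shown there to satisfy no universal rational relation.
\end{proof}

\section{Arbitrary fundamental group}\label{sec:pi1}

We now prove Theorem \ref{thm:pi1}. Its last sentence is immediate if $b_2=0$. If $b_1=0$, the monodromy on $H^2$ is finite, and $d_3\xi_i\in H^3(B;\Q)$ vanishes because $\chi(X)\neq0$.

Put $g=b_1(X)$. Unless $(n,g)=(0,1)$, one of $\int_{E/B}p_1$ and $\int_{E/B}e$ is non-zero. Then $\pi^*$ is rationally injective, so we may change base along $\pi$ and assume that $E\to B$ has a section $s$. We make this assumption now, and return to the exceptional case at the end. We write $\int$ for $\int_{E/B}$.

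The local system $H=H_1(X;\Q)$ may have infinite monodromy. Let $\mathcal G$ be the local system of algebras associated to $H$ and the coordinate ring $\Q[GL_g]$. Then $H\otimes\mathcal G\cong\mathcal G^g$, and $\Q$ is a direct summand of $\mathcal G$ because $GL_g$ is reductive. Put
\[
R=H^*(B;\mathcal G),\qquad A=H^*(E;\mathcal G).
\]
These are graded commutative rings, and $H^*(B;\Q)\to R$ is injective. Since there is a section, the tautological class on the fibre extends to a class $y\in H^1(E;H_1(X;\Z)/\text{torsion})$. Let $y_1,\dots,y_g\in A$ be its components, and put
\[
L_1=R+\sum_rRy_r,\qquad L_2=L_1+\sum_iRx_i .
\]
For degree reasons, $\int L_1L_2=0$.

\begin{lemma}\label{lem:L}
If $\alpha\in A$ satisfies $\int\alpha=\int\alpha y_r=0$ for all $r$, then $\alpha\in L_2$. If also $\int\alpha x_i=0$ for all $i$, then $\alpha\in L_1$.
\end{lemma}

\begin{proof}
In the Leray--Serre spectral sequence, the term of $\alpha$ in row $4$ is $\int\alpha$. When this vanishes, the term in row $3$ is detected by the $\int\alpha y_r$, by Poincar\'e duality on $X$. Rows $0,1,2$ are spanned over $R$ by $1$, the $y_r$ and the $x_i$. Finally, for $\alpha\in L_2$ the coefficient of $x_i$ is $\int\alpha x_i$.
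\end{proof}

Call a vector $k\in\Z^n$ of \emph{type $0$} if all its entries are $\pm1$. Call it of \emph{type $1$} if one entry is $\pm3$ and the others are $\pm1$. Let $a_1,\dots,a_g$ be exterior variables of degree $1$.

\begin{lemma}\label{lem:sw}
After a base change which is injective on rational cohomology, the class
\[
F(k)=\int\exp\Big(\tfrac12\sum_ik_ix_i+\sum_ra_ry_r\Big)\hat A(T(E/B))\in R\otimes\textstyle\bigwedge(a_1,\dots,a_g)
\]
is zero for $k$ of type $0$, and is the exponential of its degree $2$ part for $k$ of type $1$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1 and \S7]{bar21}, with the orientation reversed. It states that for a spin$^c$ family of positive definite $4$-manifolds, with any $b_1$, the Dirac index $D$ satisfies $c_j(D)=0$ for $j>\operatorname{rank}D$.

First we produce spin$^c$ structures. On a finite cover, the monodromy on $H^2(X;\Z)$ is trivial. By hypothesis, $d_2:H^2(X;\Z)\to H^2(B;H^1(X;\Z))$ has torsion image. Such torsion classes are Bocksteins of degree $1$ classes with finite coefficients, so they die on a further finite cover. The section gives $d_3=0$. Hence every class in $H^2(X;\Z)$ extends over $E$.

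Let $\zeta$ extend an integral lift of $w_2(X)$. The component of $w_2(T(E/B))+\zeta$ in $H^1(B;H^1(X;\Z_2))$ dies on a finite cover. This class is then the pullback of $s^*w_2(T(E/B))+s^*\zeta$. The latter has an integral lift on the twistor $S^2$-bundle of $s^*T(E/B)$. After these base changes $T(E/B)$ is spin$^c$, and every spin$^c$ structure on $X$ extends over $E$. Choose one with $c_1=\sum k_i\xi_i$ modulo torsion on the fibre.

Let $J\to B$ be the bundle of tori $H^1(X;\mathbb R)/H^1(X;\Z)$, with its tautological class $a\in H^1(J;H^1(X;\Z))$. By Leray--Hirsch, $H^*(J;\mathcal G)=R\otimes\bigwedge(a_1,\dots,a_g)$. Pull the family back to $J$, and twist the spin$^c$ structure by the line bundle with Chern class $\langle a,y\rangle=\sum a_ry_r$. The index $D$ has rank $\sum(k_i^2-1)/8$. So $Ch(D)=0$ in type $0$, and $Ch(D)=e^{c_1(D)}$ in type $1$.

Before twisting, half the first Chern class of the spin$^c$ structure has the form $\frac12\sum k_ix_i+b+\sum b_ry_r$ with $b,b_r\in R$. By the families index theorem, $Ch(D)$ is obtained from $F(k)$ by substituting $a_r+b_r$ for $a_r$ and multiplying by $e^b$. Both operations are invertible and preserve the two conclusions.
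\end{proof}

Put $D_{ij}=\int x_i^2x_j$ and $\eta_{ir}=\int x_i^2y_r$. Let $A_i=R[t]/(t^3-\beta_it-\gamma_i)$, and let $\int_i:A_i\to R$ be the coefficient of $t^2$. Consider the free graded commutative algebra
\[
\mathcal S=\Q[X_1,\dots,X_n,\mathsf p_1,\mathsf p_2]\otimes\textstyle\bigwedge(Y_1,\dots,Y_g).
\]
We map $\mathcal S$ to $\mathcal A=A\times\prod_iA_i$ by the following table, in which $j\neq i$.
\[
\begin{array}{c|ccccc}
 & X_i & X_j & Y_r & \mathsf p_1 & \mathsf p_2\\ \hline
A & x_i & x_j & y_r & p_1 & e^2\\
A_i & t & D_{ij} & \eta_{ir} & 3t^2+2\beta_i & (3t^2-\beta_i)^2
\end{array}
\]
Let $\Phi=\int-\sum_i\int_i$, regarded also as a functional on $\mathcal S$. The second row of the table contains the Pontryagin classes of the projectivisation of an $SU(3)$-bundle with $c_2=-\beta_i$ and $c_3=-\gamma_i$. So Theorem \ref{thm:pi1} says that $\Phi(\mathsf p_1^a\mathsf p_2^b)=0$.

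\begin{proposition}\label{prop:phi}
The functional $\Phi$ vanishes on $\mathcal S$.
\end{proposition}

\begin{proof}
We use induction on the degree $d$. A product of two classes in $H^1(X;\Q)$ has square zero, so it vanishes by definiteness. Together with the signature theorem, this settles the case $d\le4$. By the definitions, $\Phi$ also kills
\begin{equation}\label{eq:bydef}
X_i^2Y_r,\qquad X_i^2X_j,\qquad X_i^3,\qquad X_i^4,\qquad X_i^5 .
\end{equation}
Suppose that $d\ge5$ and that $\Phi$ vanishes in degrees less than $d$. Use $U=\mathsf p_1-3\sum X_i^2$ as a generator in place of $\mathsf p_1$. Let $I\subseteq\mathcal S$ be the ideal generated by
\[
Y_rY_{r'},\qquad Y_rX_i,\qquad X_iX_j\ (i\ne j),\qquad X_i^3,\qquad U,\qquad \mathsf p_2 .
\]

\emph{Step 1: $\Phi$ kills $I^2$ in degree $d$.} Let $m\in I$ be a monomial, and write its image in $A_i$ as $m_{i0}+m_{i1}t+m_{i2}t^2$. The generators of $I$ map to zero in $A_i/R^{>0}A_i$, so these coefficients lie in $R^{>0}$. Hence
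\[
\bar m=m-\sum_i(m_{i1}X_i+m_{i2}X_i^2)\in\mathcal A
\]
differs from $m$ by an $R$-combination of monomials of smaller degree, and its components in all the $A_i$ are constants. In particular $\Phi(\bar mz)=\int\bar m_Az$ for $z\in\{1,Y_r,X_i\}$, where $\bar m_A$ is the component in $A$.

Now let $m,m'\in I$ be monomials whose degrees add up to $d$, with $\deg m\le\deg m'$. Then $\deg m\ge2$ and $\deg m'\ge3$, so $\deg m+2<d$ and $\deg m'+1<d$. By the inductive hypothesis and Lemma \ref{lem:L}, $\bar m_A\in L_1$ and $\bar m'_A\in L_2$. Using the inductive hypothesis once more,
\[
\Phi(mm')=\Phi(\bar m\bar m')=\int\bar m_A\bar m'_A=0 .
\]

\emph{Step 2: the index relations.} Let $G(k)=\exp(\frac12\sum k_iX_i)\hat A(\mathsf p_1,\mathsf p_2)$. Then
\[
\Phi\big(e^{\sum a_rY_r}G(k)\big)=F(k)-\sum_ie^{\upsilon_i}\int_ie^{k_it/2}\hat A,
\qquad \upsilon_i=\sum_ra_r\eta_{ir}+\tfrac12\sum_{j\ne i}k_jD_{ij}.
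\]
By Riemann--Roch for $\OO((k_i-3)/2)$ on the projectivisation of an $SU(3)$-bundle, the last integral is $0$ for $k_i=\pm1$ and $1$ for $k_i=\pm3$. By Lemma \ref{lem:sw}, the right side is therefore zero in type $0$. In type $1$ it is a difference of exponentials of degree $2$ classes, so it is zero as soon as its degree $2$ part is. That part involves $\Phi$ only in degrees at most $6$. Thus
\begin{equation}\label{eq:rel}
\Phi(G(k))=\Phi(Y_rG(k))=0
\end{equation}
for $k$ of type $0$, and also for $k$ of type $1$ if $d\ge7$.

\emph{Step 3: the remaining monomials.} Write $G_d$ for the degree $d$ part of $G(k)$, and recall that $\hat A=1-\mathsf p_1/24+(7\mathsf p_1^2-4\mathsf p_2)/5760+\cdots$. Modulo $I^2$ and the span of (\ref{eq:bydef}) we have
\begin{align*}
24\,Y_rG_4&\equiv 6\sum_{i<j}k_ik_j\,Y_rX_iX_j-Y_rU,\\
48\,G_6&\equiv 6\sum_{i<j<l}k_ik_jk_l\,X_iX_jX_l-\sum_ik_i\,X_iU,\\
48\,Y_rG_6&\equiv\sum_i(k_i^3-3k_i)\,Y_rX_i^3,\\
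2880\,G_8&\equiv30\sum_{i\ne j}(k_i^3-3k_i)k_j\,X_i^3X_j-3\sum_i(5k_i^2-7)\,X_i^2U-2\mathsf p_2,\\
1440\,Y_rG_8&\equiv-Y_r\mathsf p_2,\\
2880\,G_{10}&\equiv-\sum_ik_i\,X_i\mathsf p_2,\\
11520\,G_{12}&\equiv-\sum_i(k_i^2+C)\,X_i^2\mathsf p_2,
\end{align*}
where $C$ is a constant. The monomials on the right are exactly the monomials of degree at least $5$ which are neither in $I^2$ nor in (\ref{eq:bydef}).

Apply (\ref{eq:rel}) to the line of degree $d$, if there is one. Changing the signs of the $k_i$ separates the terms according to their parity in each $k_i$. For $d=5,6,7,9,10$, vectors of type $0$ then show that $\Phi$ kills each monomial. For $d=12$, compare $k_i=1$ with $k_i=3$. For $d=8$, the part which is odd in $k_i$ and $k_j$ gives, at $(k_i,k_j)=(1,1)$ and $(3,1)$,
\[
\Phi(X_i^3X_j)+\Phi(X_j^3X_i)=0,\qquad 3\Phi(X_i^3X_j)-\Phi(X_j^3X_i)=0 .
\]
So both values are zero. In the even part, comparing $k_i=1$ with $k_i=3$ gives $\Phi(X_i^2U)=0$, and then $\Phi(\mathsf p_2)=0$. This completes the induction.
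\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
By Proposition \ref{prop:phi}, only the case $(n,g)=(0,1)$ is left. Passing to a double cover, we may assume that the monodromy on $H^*(X;\Q)$ is trivial. Let $L\subseteq H^*(E;\Q)$ be the part coming from rows $0$ and $1$ of the Leray spectral sequence, that is, the image of the cohomology of the truncation $\tau_{\le1}R\pi_*\Q$. The cup product maps $\tau_{\le1}\otimes\tau_{\le1}$ to $\tau_{\le2}$, and $\tau_{\le2}=\tau_{\le1}$ because $n=0$. So $L$ is a subring on which $\int$ vanishes, and it suffices to show that $p_1,e\in L$.

Both classes vanish on the fibre. The only remaining obstruction lies in $H^1(B;H^3(X;\Q))$, and it is detected on loops in $B$. So we may take $B=S^1$, where we must show that $\int yp_1=\int ye=0$. There is now a section, and $\int yp_1=0$ by Proposition \ref{prop:phi}. Moreover $H^*(E;\Q)=H^*(S^1;\Q)\otimes\bigwedge(y,z)$ with $|z|=3$. The diagonal class is a multiple of $(y\otimes1-1\otimes y)(z\otimes1-1\otimes z)$, so $e=0$.
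\end{proof}

\begin{remark}
If $b_1(X)=0$, then $A$ is free of rank $n+2$. The trace computation in \S\ref{sec:framed} then applies, with Proposition \ref{prop:phi} in place of (\ref{eq:stokes}). So the rational formula for odd powers of $e$ also holds for all definite $4$-manifolds with $b_1=0$ and $n\geq1$.
\end{remark}

\begin{remark}\label{rem:fail}
The trivial family $\CP^2\times S^2\to S^2$ has two disjoint sections with trivial normal bundles, one constant and one of degree $2$. Joining them by a tube in each fibre gives a family with fibre $\CP^2\#(S^1\times S^3)$. An extension of $\xi$ would have the same degree on both sections, so none exists. Thus the hypothesis of Theorem \ref{thm:pi1} is not automatic. When it fails, some spin$^c$ structures of $X$ do not extend over the family, and our argument does not apply. We do not know whether the diagonalisation formula can then be false.
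\end{remark}

\end{document}
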